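# A sharp entropy inequality and finite speed of propagation for the fractional thin-film equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $0<s<1$. We prove that $\int u^\beta(-\Delta)^{1+s}u\ge0$ for all $u\ge 0$ if and only if $\frac{s}{1+s}\le\beta\le\frac{1+s}{s}$. We use this to construct global solutions of $\partial_tu=\operatorname{div}(u^n\nabla(-\Delta)^su)$ in $\mathbb R^d$, for all $1\le n<2+\frac1s$ and all nonnegative data of finite mass and energy. These solutions spread at least at the self-similar rate. For $n<1+\frac1s+\frac1d$ we prove the matching upper bound on the support, for all times. In particular we obtain moving, compactly supported solutions of the hydraulic fracture equation ($s=\frac12$, $n=3$) from general data, in every dimension.

## 1. Introduction

We study nonnegative solutions of
$$\partial_tu=\operatorname{div}(u^n\nabla p),\qquad p=(-\Delta)^su,\tag{1}$$
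with $0<s<1$ and $n\ge1$. For $s=\frac12$ and $n=3$, $u$ is the opening of a fluid-driven crack. The limit $s=1$ is the thin-film equation.

The exponent $n=2+\frac1s$ is formally critical: the travelling-wave scaling $x_+^{(1+2s)/n}$ is flatter than the equilibrium profile $x_+^s$ exactly when $n<2+\frac1s$. This gives the familiar critical values $n=3$ for $s=1$ and $n=4$ for $s=\frac12$.

### Previous results

- Imbert and Mellet [IM1] and Tarhini [T] proved existence on an interval. For $n\ge2$ their data must be positive almost everywhere. Imbert and Mellet call this a serious restriction, since compactly supported data are the physical ones. They later constructed compactly supported self-similar solutions for $d=1$, $s=\frac12$, $1\le n<4$ [IM2].
- Segatti and Vázquez [SV] and Lisini [L] proved existence in $\mathbb R^d$ for $n=1$.
- De Nitti and Taranets [DT] obtained finite speed of propagation and waiting times for $d=1$, $1<n<2$. De Nitti, Lisini, Segatti and Taranets [DLST] treated bounded domains in higher dimensions, with propagation results for $1<n<\frac{s+2}{s+1}$ and $d<2+2s$. They identified the lack of "$\alpha$-entropy" estimates as the obstacle to optimal results.
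- Segatti and Taranets [ST] give such an estimate with a lower-order term, for exponents $\beta<2$ in the notation below. It allows compactly supported data only for $n<3$. Their propagation results are for short times, $d<2+2s$ and $\frac{2+2s}{4+4s-d}<n<2$.

Thus finite speed of propagation was open for every $n\ge2$. For the crack equation, even existence from general compactly supported data was open. We use none of the results above.

### The inequality

Throughout, $q=2+2s$ and $\Lambda=(-\Delta)^{1/2}$.

**Theorem 1.** *Let $d\ge1$ and $\beta>0$. Then $\int u^\beta\Lambda^qu\ge0$ for all $0\le u\in C_c^\infty(\mathbb R^d)$ if and only if*
$$\frac{s}{1+s}\le\beta\le\frac{1+s}{s}.$$
*In the interior of this range, with $\theta=\frac{\beta-1}{\beta+1}$,*
$$\int u^\beta\Lambda^qu\ \ge\ (1-\theta^2)\big(1-(1+2s)^2\theta^2\big)\,\big\|\Lambda^{1+s}u^{(1+\beta)/2}\big\|_2^2 .$$

As $s\to1$ the range becomes the classical one, $\frac12\le\beta\le2$ [BBD, BP, DGG].

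### The evolution

Since $2<q<4$, by homogeneity there is $\kappa>0$ with
$$|\xi|^q=\kappa\int\big((h\cdot\xi)^2-2+2\cos h\cdot\xi\big)|h|^{-d-q}\,dh.\tag{2}$$
Put $k(h)=\frac{2\kappa}{q}h|h|^{-d-q}$ and
$$P_\delta u(x)=\int_{|x-y|>\delta}k(x-y)\big[u(y)-u(x)-\nabla u(x)\cdot(y-x)\big]dy=(k1_{|h|>\delta})*u+c_\delta\nabla u .$$
The symbol of $P_\delta$ is $i\int_{|h|>\delta}k(h)(h\cdot\xi-\sin h\cdot\xi)\,dh$. It is bounded by $C|\xi|^{1+2s}$. Differentiating (2) shows that it tends to $i\xi|\xi|^{2s}$ as $\delta\to0$. So $P_\delta$ is the truncated singular integral for $\nabla\Lambda^{2s}$.

For $f\in C_c^\infty(0,\infty)$ we write $F(t)=\int_0^tf$ and read $f(u)\nabla u$ as $\nabla F(u)$.

**Definition.** A *weak solution* of (1) with datum $u_0$ is a function
$$0\le u\in L^\infty(0,\infty;L^1\cap H^s)\cap C([0,\infty);L^2_{\rm loc}),\qquad u(0)=u_0,$$
together with a vector field $P$, such that:

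1. $u^n\in L^1_{\rm loc}(\mathbb R^d\times[0,\infty))$ and $u^n|P|^2\in L^1(\mathbb R^d\times(0,\infty))$;
2. $\partial_tu=\operatorname{div}(u^nP)$ in distributions;
3. $f(u)P_\delta u\to f(u)P$ in distributions as $\delta\to0$, for every $f\in C_c^\infty(0,\infty)$.

Condition 3 says that $P=\nabla p$ on $\{u>0\}$. On an open set where $u$ is continuous and positive, it is the usual distributional identity.

Call $\beta$ *admissible* if
$$\max\{n-1,\tfrac n2\}<\beta<\min\{n,1+\tfrac1s\}.$$
Such $\beta$ exist exactly when $n<2+\frac1s$. In the next two theorems, $c$ and $C$ depend only on $d,s,n$.

**Theorem 2.** *Let $d\ge1$, $1\le n<2+\frac1s$, and $0\le u_0\in L^1\cap H^s(\mathbb R^d)$ with $M=\int u_0>0$. There is a weak solution with the following properties, for all $t>0$.*

*(a) $\|\Lambda^su(t)\|_2^2+2\int_0^t\!\int u^n|P|^2\le\|\Lambda^su_0\|_2^2$ and $\int u(t)\le M$. Mass is conserved if $n<1+\frac1s+\frac2d$.*

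*(b) $u^{(1+\beta)/2}\in L^2(0,t;H^{1+s}_{\rm loc})$ for every admissible $\beta$.*

*(c) $|\{u(t)>0\}|\ge c\,(M^nt)^{d/(nd+q)}$.*

The stationary crack $(1-|x|^2)_+^s$ is also a weak solution. Parts (b) and (c) exclude it: our solutions have zero contact angle, or zero toughness, and they move.

**Theorem 3.** *Let $1\le n<1+\frac1s+\frac1d$, and let $u$ be the solution constructed in Theorem 2.*

*(a) For all $t>0$,*
$$\operatorname{supp}u(t)\subset\{x:\operatorname{dist}(x,\operatorname{supp}u_0)\le C(M^nt)^{1/(nd+q)}\}.$$

*(b) Suppose also that $n>\frac{2+2s}{1+2s}$, and that $\int_{B_r(x)}u_0\le Ar^{d+q/n}$ for all $r>0$ and $x\in\partial\operatorname{supp}u_0$. Then $\operatorname{supp}u(t)\subset\operatorname{supp}u_0$ for $t\le cA^{-n}$.*

For $d=1$, Theorem 3(a) covers the whole range $1\le n<2+\frac1s$.

**Corollary.** *Let $s=\frac12$, $n=3$, $d\ge1$, and let $u_0$ have compact support. Then $u$ conserves mass and has compact support at all times. The diameter of the support is comparable to $t^{1/(3d+3)}$ as $t\to\infty$. If $d=1$, then for a.e. $t$ we have $u(x,t)=O(|x-x_0|^\mu)$ at every zero $x_0$ of $u(t)$, for every $\mu<\frac23$.*

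The last statement follows from Theorem 2(b) with $\beta\downarrow2$, because $H^{3/2}(\mathbb R)\subset C^\rho$ for all $\rho<1$. The self-similar solutions of [IM2] have tip exponent exactly $\frac23$.

**What is not proved.** For $d\ge2$, finite speed of propagation remains open when $1+\frac1s+\frac1d\le n<2+\frac1s$. We do not address uniqueness, $n<1$, or general bounded domains.

### Method

Theorem 1 comes from counting how a function crosses pairs of levels.

For large $n$, the only available entropies are $\int u^{1+\alpha}$ with $\alpha<0$. They increase in time, so they cannot confine the support by themselves. For $s=1$ this regime is handled by Bernis' weighted inequalities [B, HS, G], of which we know no nonlocal version. Instead we bound the entropy dissipation by the local mass, and then the mass flux by the dissipation. The resulting inequality for the local mass is superlinear. The use of local mass as the controlling quantity, and the form of the condition in Theorem 3(b), follow [HS, DF].

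We fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$.

## 2. Proof of Theorem 1

Let $\mathcal P$ be the set of strictly positive functions in $\mathbb R+C_c^\infty(\mathbb R^d)$. Put $\mathcal E(f,g)=\int\Lambda^{1+s}f\,\Lambda^{1+s}g$ and $\mathcal E(f)=\mathcal E(f,f)$, ignoring additive constants. With $\delta_hf(x)=f(x+\frac h2)-f(x-\frac h2)$, (2) gives
$$\mathcal E(f,g)=\kappa\iint\big[(h\cdot\nabla f)(h\cdot\nabla g)-\delta_hf\,\delta_hg\big]\,dx\,\frac{dh}{|h|^{d+q}}.\tag{3}$$
The integral converges absolutely for $f,g\in\mathcal P$.

The following estimate is in the spirit of Nguyen's level-set characterizations of Sobolev norms [N].

**Lemma 4.** *Let $d=1$, $w\in\mathcal P$ and $\tau<\sigma$. Let $E$ be the set of pairs $y<x$ such that $[\tau,\sigma]$ lies between $w(y)$ and $w(x)$. Then*
$$\iint_E\frac{dx\,dy}{(x-y)^{1+q}}\le\frac{(\sigma-\tau)^{-q}}{q(q-1)}\int_{\{\tau<w<\sigma\}}|w'|^q .$$

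*Proof.* Call a bounded component $(y_j,x_j)$ of $\{\tau<w<\sigma\}$ a crossing if $w$ takes both values $\tau$ and $\sigma$ at its endpoints. If $(y,x)\in E$, then $[y,x]$ contains a crossing. So the left side is at most
$$\sum_j\iint_{y\le y_j,\ x\ge x_j}\frac{dx\,dy}{(x-y)^{1+q}}=\sum_j\frac{(x_j-y_j)^{1-q}}{q(q-1)}.$$
By Hölder's inequality, $(\sigma-\tau)^q\le(x_j-y_j)^{q-1}\int_{y_j}^{x_j}|w'|^q$. ∎

**Proposition 5.** *$\mathcal E(w^s,w^{1+s})\ge0$ for every $w\in\mathcal P$.*

*Proof.* Use polar coordinates for $h$ in (3), and slice the $x$-integral along lines parallel to $h$. This reduces the claim to $d=1$.

Write $[a,a']$ for the interval with endpoints $a,a'$, and set
$$\Phi(a,a')=\frac{(a^s-a'^s)(a^{1+s}-a'^{1+s})}{s(1+s)}=\iint_{[a,a']^2}\rho(\sigma,\tau)\,d\sigma\,d\tau,\qquad\rho=\tfrac12(\sigma\tau)^{s-1}(\sigma+\tau).$$
With $z=\log w$ and $w_\pm=w(x\pm\frac h2)$, we must show that
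$$I=\int_0^\infty\!\!\int_{\mathbb R}\big[w^{1+2s}(hz')^2-\Phi(w_+,w_-)\big]dx\,\frac{dh}{h^{1+q}}\ge0 .$$
Split $\Phi=\Phi^>+\Phi^<$ according to whether $|\log(\sigma/\tau)|>\varepsilon$ or not. Put
$$A_\varepsilon=\frac{\varepsilon^{-2s}}{s\,q(q-1)}\int\frac{|w'|^q}{w}.$$

*Distant levels.* By Tonelli's theorem and Lemma 4,
$$\int_0^\infty\!\!\int\Phi^>(w_+,w_-)\,dx\,\frac{dh}{h^{1+q}}\le\frac2{q(q-1)}\int|w'|^qW(w),$$
where $W(a)$ is the integral of $\rho(\sigma,\tau)(\sigma-\tau)^{-q}$ over $\{0<\tau<a<\sigma,\ \tau<e^{-\varepsilon}\sigma\}$. Substitute $\tau=t\sigma$ and use $\int_a^{a/t}\sigma^{-2}d\sigma=(1-t)/a$. This gives
$$W(a)=\frac1{2a}\int_0^{e^{-\varepsilon}}\frac{t^{s-1}(1+t)}{(1-t)^{1+2s}}dt=\frac1{2sa}\,\frac{t^s}{(1-t)^{2s}}\bigg|_{t=e^{-\varepsilon}}=\frac{(2\sinh\frac\varepsilon2)^{-2s}}{2sa}\le\frac{\varepsilon^{-2s}}{2sa}.$$
So the integral of $\Phi^>$ is at most $A_\varepsilon$.

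*Nearby levels.* In the variables $\xi=\log\sigma$, $\eta=\log\tau$, the measure $\rho\,d\sigma\,d\tau$ has density $e^{(s+1/2)(\xi+\eta)}\cosh\frac{\xi-\eta}2$. Let $z_\pm=\log w_\pm$, $\ell=|z_+-z_-|$ and $\bar z=\frac12(z_++z_-)$. The region defining $\Phi^<$ is symmetric about the point $(\bar z,\bar z)$ and has area
$$H(\ell)=\ell^2-(\ell-\varepsilon)_+^2 .$$
Hence $\Phi^<(w_+,w_-)=\big(e^{(1+2s)\bar z}+O(\ell^2)\big)H(\ell)$.

We have $\bar z=z+O(h^2)$, $\ell=h|z'|+O(h^3)$ and $H'(\ell)=2\min(\ell,\varepsilon)$. Therefore, with $C$ independent of $\varepsilon$,
$$\big|\Phi^<(w_+,w_-)-w^{1+2s}H(h|z'|)\big|\le\begin{cases}Ch^3\min(h,\varepsilon),&h\le1,\\ C\varepsilon h,&h\ge1.\end{cases}$$
For each $h$, the left side vanishes outside a set of $x$ of uniformly bounded measure. Since $2<q<4$, its integral against $h^{-1-q}\,dx\,dh$ tends to $0$ with $\varepsilon$.

Finally, $\int_1^\infty(t-1)^2t^{-1-q}dt=\frac1{sq(q-1)}$, so
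$$\int_0^\infty\!\!\int w^{1+2s}\big[(hz')^2-H(h|z'|)\big]dx\,\frac{dh}{h^{1+q}}=A_\varepsilon .$$
Altogether $I\ge A_\varepsilon-A_\varepsilon-o(1)$ as $\varepsilon\to0$. ∎

**Sufficiency and coercivity.** For $|\theta|<1$ put
$$\Psi_\theta(a,a')=\iint_{[a,a']^2}\Big(\cosh\big(\theta\log\tfrac\sigma\tau\big)-1\Big)d\sigma\,d\tau .$$
For $v\in\mathcal P$, (3) gives
$$\frac{\mathcal E(v^{1+\theta},v^{1-\theta})}{1-\theta^2}=\mathcal E(v)-Z_\theta,\qquad Z_\theta=\kappa\iint\frac{\Psi_\theta(v(x),v(y))}{|x-y|^{d+q}}dx\,dy .$$
Let $\theta_*=\frac1{1+2s}$. Proposition 5 with $w=v^{2\theta_*}$ says that $Z_{\theta_*}\le\mathcal E(v)$. For $|\theta|\le\theta_*$, the power series of $\cosh$ gives $Z_\theta\le(\theta/\theta_*)^2Z_{\theta_*}$. Thus
$$\mathcal E(v^{1+\theta},v^{1-\theta})\ge(1-\theta^2)(1-\theta^2/\theta_*^2)\,\mathcal E(v).$$
Take $\theta=\frac{\beta-1}{\beta+1}$ and $v=(u+\varepsilon)^{(1+\beta)/2}$, and let $\varepsilon\to0$ using lower semicontinuity. The condition $|\theta|\le\theta_*$ is exactly the stated range of $\beta$.

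We record a by-product. Since $|\log\frac\sigma\tau|\ge|\sigma-\tau|/\max(\sigma,\tau)$, we have $\Psi_{\theta_*}(a,a')\ge c(a-a')^4/\max(a,a')^2$. By approximation and Fatou's lemma,
$$\iint\frac{(v(x)-v(y))^4}{\max(v(x),v(y))^2}\,\frac{dx\,dy}{|x-y|^{d+q}}\le C\,\mathcal E(v)\qquad\text{for }0\le v\in H^{1+s}(\mathbb R^d),\tag{4}$$
with the convention $0/0=0$.

**Necessity.** Let $d=1$ and let $\beta$ be outside the range. Then
$$\mu=\tfrac{1+2s}{1+\beta}\in(0,s)\cup(1+s,1+2s).$$
The Fourier transform of $x_+^\mu$ gives the classical formula
$$\Lambda^qx_+^\mu=C_\mu x^{\mu-q}\quad(x>0),\qquad C_\mu=\pi^{-1}\Gamma(1+\mu)\Gamma(q-\mu)\sin\pi(1+s-\mu),$$
and $C_\mu<0$ for these $\mu$.

Put $U=x_+^\mu\chi(x)$ and $u_R(x)=U(x)-R^\mu U(x/R)$ for $R>2$. Then $u_R$ is smooth, nonnegative and supported in $[1,2R]$. On that interval,
$$\Lambda^qu_R=C_\mu x^{\mu-q}+O(x^{-1-q}+R^{\mu-q}).$$
Since $\mu\beta+\mu-q=-1$, we get $\int u_R^\beta\Lambda^qu_R=C_\mu\log R+O(1)$. This is negative for large $R$.

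For $d>1$ use $u_R(x_1)\varphi(x'/L)$ with $0\le\varphi\in C_c^\infty$, $\varphi\not\equiv0$. After rescaling $x'$, the symbol is $(\xi_1^2+L^{-2}|\xi'|^2)^{q/2}$. So $L^{1-d}$ times the integral tends to $\int\varphi^{1+\beta}\int u_R^\beta\Lambda^qu_R<0$ as $L\to\infty$. ∎

## 3. Localization

From now on $\beta$ is admissible and $\alpha=\beta-n\in(-1,0)$. Since $\beta>\frac12>\frac s{1+s}$, Theorem 1 applies with a positive constant. Unless stated otherwise, constants depend only on $d,s,n,\beta$.

For $z\ge0$ put $D(z)=\mathcal E(z^{(1+\beta)/2})$, and let $l_*=1+\beta+q/d$. We use the Gagliardo–Nirenberg inequality in the form
$$\int z^l\le C\,D(z)^{\vartheta_l}\Big(\int z\Big)^{l-(1+\beta)\vartheta_l},\qquad\vartheta_l=\frac{l-1}{l_*-1},\quad1\le l\le l_* .\tag{5}$$
It follows from the standard inequality $\int|v|^{2+2q/d}\le C\mathcal E(v)(\int v^2)^{q/d}$ and the convexity of $l\mapsto\log\int z^l$.

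For $z$ supported in $B_1$ and $\gamma\ge\beta$, define
$$\mathcal N_\gamma(z)=D(z)^\vartheta\Big(\int z\Big)^{1+\gamma-(1+\beta)\vartheta},$$
where $\vartheta<1$ will be fixed close to $1$. By Poincaré's inequality, $(\int z)^{1+\beta}\le CD(z)$. So the same expression with a smaller exponent in place of $\vartheta$ is at most $C\mathcal N_\gamma(z)$.

Let $\mathcal F_\gamma$ be the set of $f\in C_c^\infty(0,\infty)$ with $|f^{(i)}(t)|\le t^{\gamma-i}$ for $i=0,1,2$. The truncated powers $t^\gamma\chi(t/a)(1-\chi(t/a'))$ lie in $C\mathcal F_\gamma$, uniformly in $a,a'$. We set $P_\infty=0$. We will use only $\gamma=\beta$ and $\gamma=n$.

**Lemma 6.** *Let $\beta\le\gamma<\beta+\frac1d$. There is $\epsilon>0$ such that the following holds for $\vartheta$ close to $1$. Let $z\ge0$ be supported in $B_1$ with $D(z)<\infty$. Then $\int z^{1+\gamma}\le C\mathcal N_\gamma(z)$. Moreover, for $f\in\mathcal F_\gamma$, $\psi\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ and $0<\eta<\delta\le\infty$,*
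$$\Big|\int f(z)\,\psi\cdot(P_\eta z-P_\delta z)\Big|\le C\min(1,\delta)^\epsilon\,\|\psi\|_{C^3}\,\mathcal N_\gamma(z).$$

*Proof.* The first claim follows from (5), since $1+\gamma<l_*$.

For the second, assume $\|\psi\|_{C^3}\le1$ and put $\delta_1=\min(1,\delta)$. Let
$$\mathcal R(a,a')=F(a')-F(a)-f(a)(a'-a).$$
Write $z_x=z(x)$, $\bar z=\max(z_x,z_y)$, $\omega=|z_x-z_y|/\bar z\le1$ and $h=x-y$. Then
$$|\mathcal R(z_x,z_y)|\le C\bar z^{1+\gamma}\omega^2,\qquad|\mathcal R(z_x,z_y)-\mathcal R(z_y,z_x)|\le C\bar z^{1+\gamma}\omega^3.\tag{6}$$
For $\omega\ge\frac12$ both bounds are immediate. For $\omega<\frac12$ they are Taylor's formula and the error bound for the trapezoid rule.

With $Q=P_\eta-P_\delta$, the definitions give
$$f(z)\,Qz=Q[F(z)]-\int_{\eta<|h|<\delta}k(h)\,\mathcal R(z_x,z_y)\,dy .$$
The components of $Q$ are antisymmetric operators. Since $k$ is odd, $|Q\varphi|\le C\delta_1^{2-2s}\|\varphi\|_{C^3}$. So the first term contributes at most $C\delta_1^{2-2s}\int z^{1+\gamma}$.

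Symmetrize the second term in $x$ and $y$. By (6), it contributes at most
$$C\iint_{|h|<\delta}\bar z^{1+\gamma}\big(\omega^3+\min(|h|,1)\,\omega^2\big)|h|^{-d-1-2s}.$$
Using $|h|\omega^2\le\omega^3+|h|^3$ for $|h|<1$, this is at most $C\delta_1^{2-2s}\int z^{1+\gamma}+CX$, where
$$X=\iint_{|h|<\delta_1}\bar z^{1+\gamma}\omega^3|h|^{1-d-q}.$$

Since $q<4$ and $\gamma-\beta<\frac1d$, we can choose $a\in(1-\frac1q,\frac34)$ such that
$$l:=1+\beta+\frac{\gamma-\beta}{1-a}<l_* .$$
Put $\epsilon=aq-q+1$, so $0<\epsilon<2-2s$. As $\omega^3\le\omega^{4a}$, Hölder's inequality gives
$$X\le\Big(\iint\frac{\bar z^{1+\beta}\omega^4}{|h|^{d+q}}\Big)^a\Big(\iint_{|h|<\delta_1}\bar z^{\,l}|h|^{-d+\frac\epsilon{1-a}}\Big)^{1-a}\le C\delta_1^\epsilon D(z)^a\Big(\int z^l\Big)^{1-a}.$$
Here we used (4) for $v=z^{(1+\beta)/2}$, noting that $\omega$ is comparable to $|v_x-v_y|/\max(v_x,v_y)$. Now apply (5), in which $\vartheta_l<1$. ∎

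Let $\rho_i=1-2^{-i-1}$. For $j\ge0$ fix cutoffs $0\le\zeta_j\le1$, equal to $1$ on $B_{\rho_{2j}}$ and supported in $\overline B_{\rho_{2j+1}}$. Building them from $e^{-1/t}$, we arrange that every power $\zeta_j^a$, $a>0$, is smooth with $\|\zeta_j^a\|_{C^5}\le C_a^{j+1}$. Put $\phi_j=\zeta_j^{1+\beta}$ and
$$m(u)=\int_{B_1}u,\qquad b(u)=\int\frac{u(y)\,dy}{(1+|y|)^{d+1+2s}},\qquad E_j(u)=\mathcal N_\beta(\zeta_{j+1}u)+b^nm^{1+\alpha}.$$
Note that $m\le Cb$.

We regard functions on a torus as periodic functions on $\mathbb R^d$. We use a standard composition theorem (see [BM]). For smooth $g$, on sets bounded in $L^\infty$, the map $u\mapsto g(u)$ is continuous on $H^{1+s}$ of a torus and satisfies $\|g(u)\|_{H^{1+s}}\le C(1+\|u\|_{H^{1+s}})$. Below, $\langle\cdot,\cdot\rangle$ is the pairing of $H^{-s}_{\rm loc}$ with compactly supported $H^s$ fields.

**Lemma 7.** *Let $u\in H^{1+s}_{\rm loc}$ be periodic, bounded, and bounded below by a positive constant. Then for $f\in\mathcal F_\beta$,*
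$$|\langle\nabla\Lambda^{2s}u,\ f(u)\nabla\phi_j\rangle|\le C^{j+1}E_j(u),\tag{7}$$
$$\langle\nabla\Lambda^{2s}u,\ \phi_j\nabla u^\beta\rangle\ge cD(\zeta_ju)-C^{j+1}E_j(u).\tag{8}$$

*Proof.* Write $\zeta=\zeta_j$, $\phi=\phi_j$ and $z=\zeta_{j+1}u$. For $x\in\operatorname{supp}\zeta$,
$$\int\frac{(u-z)(y)}{|x-y|^{d+1+2s}}\,dy\le C^{j+1}b .\tag{9}$$
Since $n\ge1$, we have $bz^\beta\le z^{1+\beta}+b^nz^{1+\alpha}$, and hence $b\int z^\beta\le CE_j$.

On $\operatorname{supp}\zeta$, $P_\eta u=P_\eta z+k*(u-z)$ for small $\eta$. Also $P_\eta u\to\nabla\Lambda^{2s}u$ in $H^{-s}_{\rm loc}$. So (7) follows from (9) and Lemma 6 with $\delta=\infty$.

For (8) we may assume that $u$ is smooth, by mollification and the composition theorem. Define
$$\mathcal T\varphi=\Lambda^q(\zeta\varphi)-\zeta\Lambda^q\varphi+q\nabla\zeta\cdot\nabla\Lambda^{2s}\varphi .$$
After an integration by parts, the left side of (8) equals
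$$\int(\zeta u)^\beta\Lambda^q(\zeta u)+\Big(\frac q{1+\beta}-1\Big)\int u^\beta\nabla\phi\cdot\nabla\Lambda^{2s}u-\int(\zeta u)^\beta\,\mathcal Tu .$$
The first term is at least $cD(\zeta u)$ by Theorem 1. The second is controlled by (7) with a truncated power. It remains to bound the third.

By (2),
$$\Lambda^q\varphi(x)=\kappa\int\big[\varphi(x+h)+\varphi(x-h)-2\varphi(x)-h\cdot\nabla^2\varphi(x)h\big]|h|^{-d-q}dh .$$
Combine this with the formula for $P_\delta$. If $\varphi$ is smooth and bounded, with $\varphi(x)=0$ and $\nabla\varphi(x)=0$, we obtain
$$\mathcal T\varphi(x)=\int\mathsf t(x,y)\varphi(y)\,dy,\qquad\mathsf t(x,y)=2\kappa\frac{\zeta(y)-\zeta(x)-\nabla\zeta(x)\cdot(y-x)}{|x-y|^{d+q}} .$$
The kernel satisfies $|\mathsf t|\le C^{j+1}\min(|x-y|^{-d-2s},|x-y|^{-d-1-2s})$.

Fix $x\in\operatorname{supp}\zeta$. Taking $\varphi=u-z$ and using (9) gives $|\mathcal T(u-z)(x)|\le C^{j+1}b$. This part contributes at most $C^{j+1}E_j$.

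Next take $\varphi=\mathcal R(z_x,z(\cdot))$ with $f(t)=t^\beta$, so that $F(z)=z^{1+\beta}/(1+\beta)$. This gives, at $x$,
$$z^\beta\,\mathcal Tz=\mathcal T[F(z)]+\beta F(z)\Lambda^q\zeta-\int\mathsf t(x,y)\mathcal R(z_x,z_y)\,dy .$$
Both $\mathcal T^*(\zeta^\beta)$ and $\Lambda^q\zeta$ are bounded by $C^{j+1}$. As in (6), $|\mathcal R(z_x,z_y)|\le C(v_x-v_y)^2$ with $v=z^{(1+\beta)/2}$. Therefore
$$\Big|\int\zeta^\beta z^\beta\,\mathcal Tz\Big|\le C^{j+1}\|v\|_{H^s}^2\le C^{j+1}\mathcal N_\beta(z),$$
by interpolation and (5), if $\vartheta$ is close to $1$. ∎

## 4. Approximation and the local entropy estimate

We keep the mobility $u^n$ unchanged and confine $u$ between two obstacles. This is the double-obstacle construction known from the Cahn–Hilliard equation [BE]. Let $\mathbb T=(\mathbb R/L\mathbb Z)^d$.

**Lemma 8.** *Let $0<\sigma<K$. Let $U\in H^s(\mathbb T)$ take values in $[\sigma,K]$ and have mean $\bar U\in(\sigma,K)$. There exist $u$, $p$, $\lambda$ such that, on bounded time intervals, $u\in C_tL^2\cap L^2_tH^{1+s}$ and $p\in L^2_tH^1$, and*
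$$\partial_tu=\operatorname{div}(u^n\nabla p),\qquad p=\Lambda^{2s}u+\lambda,\qquad u(0)=U,\qquad\sigma\le u\le K,$$
$$\lambda\ge0\ \text{ on }\{u>\sigma\},\qquad\lambda\le0\ \text{ on }\{u<K\}.$$
*Mass is conserved, and $\|\Lambda^su(t)\|_2^2+2\int_0^t\!\int_{\mathbb T}u^n|\nabla p|^2\le\|\Lambda^sU\|_2^2$.*

*Proof.* In this proof constants may depend on $L,\sigma,K,U$. Let $\pi$ be the projection of $\mathbb R$ onto $[\sigma,K]$, and let $W_N(t)=\frac N2(t-\pi(t))^2$. Let $\Pi_N$ project onto trigonometric polynomials of degree at most $N$. Solve the system of ordinary differential equations
$$\partial_tu_N=\Pi_N\operatorname{div}(\pi(u_N)^n\nabla p_N),\qquad p_N=\Lambda^{2s}u_N+\Pi_NW_N'(u_N),$$
starting from the Fejér mean of $U$. The mean of $u_N$ is conserved, and
$$\frac d{dt}\Big(\tfrac12\|\Lambda^su_N\|_2^2+\int W_N(u_N)\Big)=-\int\pi(u_N)^n|\nabla p_N|^2 .$$
The initial energy is at most $\frac12\|\Lambda^sU\|_2^2$. So $u_N$ is global and bounded in $L^\infty_tH^s$. Also $\nabla p_N$ is bounded in $L^2$, and $\partial_tu_N$ is bounded in $L^2_tH^{-1}$.

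Since $W_N$ is convex, $\|\Lambda^{1+s}u_N\|_2^2\le\int\nabla p_N\cdot\nabla u_N$. This bounds $u_N$ in $L^2_tH^{1+s}$. Moreover,
$$\Big|\int p_N\Big|\le\int|W_N'(u_N)|\le C\int W_N'(u_N)(u_N-\bar U)\le C\int p_N(u_N-\bar U)\le C\|\nabla p_N\|_2 .$$
So $p_N$ is bounded in $L^2_tH^1$.

By the Aubin–Lions–Simon lemma [S], along a subsequence $u_N\to u$ in $C_tL^2$, while $p_N$ and $\lambda_N=\Pi_NW_N'(u_N)$ converge weakly. The bound on $\int W_N(u_N)$ gives $\sigma\le u\le K$. The equation and the energy inequality pass to the limit.

Let $y(\cdot,t)$ be a trigonometric polynomial of fixed degree with values in $[\sigma,K]$. For large $N$,
$$\iint\lambda_N(u_N-y)=\iint W_N'(u_N)(u_N-y)\ge0 .$$
By density, $\iint\lambda(u-y)\ge0$ for all measurable $y$ with values in $[\sigma,K]$. This gives the sign conditions. ∎

The multiplier $\lambda$ drops out of our estimates. Indeed, for a.e. $t$ and test functions $\psi$ and $\phi\ge0$,
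$$\int f(u)\,\psi\cdot\nabla p=\langle\nabla\Lambda^{2s}u,f(u)\psi\rangle\quad\text{if $f$ is smooth and }f(\sigma)=f(K)=0,\tag{10}$$
$$\int\phi\nabla u^\beta\cdot\nabla p\ge\langle\nabla\Lambda^{2s}u,\phi\nabla u^\beta\rangle .\tag{11}$$
For (10), note that $\operatorname{div}(f(u)\psi)=0$ a.e. on $\{u=\sigma\}\cup\{u=K\}$, and $\lambda=0$ elsewhere. For (11), the sign conditions give
$$(\lambda(x+h)-\lambda(x))\,(u^\beta(x+h)-u^\beta(x))\ge0 .$$
So (11) holds with difference quotients in place of derivatives. We can let $h\to0$ because $u,u^\beta\in H^{1+s}$ and $p\in H^1$.

**Proposition 9.** *For the solutions of Lemma 8 and any $I=[t_1,t_2]$,*
$$\int_{B_{1/2}}u(t_1)^{1+\alpha}+\int_ID(\zeta_0u)\le C\int_{B_1}u(t_2)^{1+\alpha}+C\int_Ib^nm^{1+\alpha}+C\sigma^{\beta-\frac n2}\int_I\!\int_{B_1}u^{\frac n2}|\nabla p|,\tag{12}$$
*with $C$ independent of $L,\sigma,K,U$.*

*Proof.* Let
$$G(t)=\frac1{|\alpha|}\Big(\frac{t^{1+\alpha}}{1+\alpha}-K^\alpha t\Big).$$
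Then $G''=-t^{\alpha-1}$ and $G'(K)=0$. On $[0,K]$, $G(t)$ is comparable to $t^{1+\alpha}$, uniformly in $K$. The chain rule in $L^2_tH^1\cap H^1_tH^{-1}$ gives
$$\frac d{dt}\int\phi_jG(u)=\frac1\beta\int\phi_j\nabla u^\beta\cdot\nabla p-\int u^nG'(u)\nabla\phi_j\cdot\nabla p .$$
We bound the first term below by (11) and (8).

For the second, put $f(t)=t^nG'(t)\chi(t/\sigma)(1-\chi(t/K))$. Then $f\in C\mathcal F_\beta$ and $f(\sigma)=f(K)=0$, so (10) and (7) apply. The remainder satisfies
$$|u^nG'(u)-f(u)|\le Cu^\beta1_{\{u\le2\sigma\}}\le C\sigma^{\beta-n/2}u^{n/2}.$$

Let $X_j=\int\phi_ju(t_1)^{1+\alpha}+\int_ID(\zeta_ju)$, and let $Y$ be the right side of (12) with $C=1$. Integrate in time, apply Young's inequality to $\mathcal N_\beta(\zeta_{j+1}u)$, and use $m^{1+\beta}\le Cb^nm^{1+\alpha}$. For every $\varepsilon>0$ we get
$$X_j\le\varepsilon X_{j+1}+C_\varepsilon C_1^jY,$$
with $C_1$ independent of $\varepsilon$. Since $u^{(1+\beta)/2}\in L^2_tH^{1+s}$, we also have $X_j\le C(u,I)\,C_1^j$, after enlarging $C_1$ independently of $u$. Take $\varepsilon=1/(2C_1)$ and iterate to obtain $X_0\le CY$. ∎

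The transformations
$$u\mapsto a\,u(x_0+rx,\ a^nr^qt),\qquad a,r>0,\tag{13}$$
preserve the problem of Lemma 8 and change only $L,\sigma,K,U$. So (12) also holds for every such transform.

## 5. Proof of Theorem 2

**Compactness.** Choose nonzero $0\le\varphi_i\in C_c^\infty$ converging to $u_0$ in $L^1\cap H^s$. Choose $L_i\to\infty$ so fast that $\operatorname{supp}\varphi_i$ lies in the centred period cell, and the energy of its periodization differs from $\|\Lambda^s\varphi_i\|_2^2$ by at most $1/i$. This is possible because the former is a Riemann sum for the latter. Let $(u_i,p_i)$ be given by Lemma 8 with
$$\sigma_i=L_i^{-d-1},\qquad U_i=\sigma_i+\varphi_i,\qquad K_i=i+\max U_i .$$
The mass per cell tends to $M$.

Fix $T>0$. The Gagliardo form of the energy shows that $u_i$ is bounded in $L^\infty(0,T;H^s_{\rm loc})$. The fields $g_i=u_i^{n/2}\nabla p_i$ are bounded in $L^2_{\rm loc}$. Since $\int_{B_R}u_i\le C(M)R^d$ for $R\ge1$,
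$$\int_{|y|>R}u_i\,|y|^{-d-1-2s}dy\le C(M)R^{-1-2s}.\tag{14}$$
By (12) and its translates, $u_i^{(1+\beta)/2}$ is bounded in $L^2(0,T;H^{1+s}_{\rm loc})$. Since $1+\beta>n$, the fluxes $u_i^{n/2}g_i$ are bounded in $L^l_{\rm loc}$ for some $l>1$.

By [S], along a subsequence and for all $T$, $u_i\to u$ in $C([0,T];L^2_{\rm loc})$. Moreover $u_i^{n/2}\to u^{n/2}$ strongly and $g_i\rightharpoonup g$ weakly in $L^2_{\rm loc}$.

Define $P=u^{-n/2}g$ on $\{u>0\}$ and $P=0$ elsewhere. Then $\partial_tu=\operatorname{div}(u^nP)$. The two inequalities in (a) follow by lower semicontinuity.

By (14), $b(u_i)\to b(u)$. Since $\beta>\frac n2$, we obtain
$$\int_{B_{1/2}}u(t_1)^{1+\alpha}+\int_{t_1}^{t_2}D(\zeta_0u)\le C\int_{B_1}u(t_2)^{1+\alpha}+C\int_{t_1}^{t_2}b^nm^{1+\alpha}.\tag{15}$$
This holds for all admissible $\beta$, and for all transforms (13) of $u$. It proves (b).

**Identification of $P$.** Let $f\in C_c^\infty(0,\infty)$. By translation and a partition of unity, it suffices to consider test fields $\psi$ supported in $B_{1/4}\times(0,T)$. For large $i$, $f(\sigma_i)=f(K_i)=0$. Apply (10) and Lemma 6 with $z=\zeta_0u_i$, $\gamma=\beta$ and $\eta\to0$. For $\delta<\frac14$ this gives
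$$\Big|\iint f(u_i)\,\psi\cdot(\nabla p_i-P_\delta u_i)\Big|\le C(f,\psi,T,u_0)\,\delta^\epsilon .$$
As $i\to\infty$, $f(u_i)\nabla p_i=f(u_i)u_i^{-n/2}g_i\rightharpoonup f(u)P$. For fixed $\delta$, (14) shows that $f(u_i)P_\delta u_i\to f(u)P_\delta u$ in distributions. So the same bound holds for $u$ and $P$, and $u$ is a weak solution.

**Mass.** Use (15) at scale $r$, together with (5) for $l=l_*$. For $0\le\tau\le t$,
$$\int_{B_{r/2}}u(\tau)^{1+\alpha}+M^{-q/d}\int_0^t\!\!\int_{B_{r/2}}u^{l_*}\le C\int_{B_r}u(t)^{1+\alpha}+CtM^{1+\beta}r^{-q-d\beta}.\tag{16}$$
Test the equation with $\zeta_0(2x/r)$, $r\ge1$. Using $u^n\le u+u^{l_*}$ and the energy inequality, we get
$$\Big|\int\zeta_0(2x/r)\,(u(t)-u_0)\Big|\le\frac{C(t,u_0)}r\Big(1+\int_{B_r}u(t)^{1+\alpha}\Big)^{1/2}.$$
The last integral is $O(r^{d|\alpha|})$. Hence $\int u(t)=M$ if $d|\alpha|<2$, which can be arranged when $n<1+\frac1s+\frac2d$. This completes (a). We also see that $\int u(t)=M$ whenever $\int u(t)^{1+\alpha}<\infty$.

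**Spreading.** We may assume that $S=|\{u(t)>0\}|$ is finite. Then
$$Y:=\int u(t)^{1+\alpha}\le M^{1+\alpha}S^{|\alpha|}.$$
Letting $r\to\infty$ in (16) gives
$$\sup_{\tau\le t}\int u(\tau)^{1+\alpha}\le CY,\qquad\int_0^t\!\!\int u^{l_*}\le CM^{q/d}Y .$$
In particular, mass is conserved on $[0,t]$.

Put $\ell=(M/Y)^{1/|\alpha|}$, so that $\ell\ge M/S$. Interpolating $L^1$ between $L^{1+\alpha}$ and $L^{l_*}$ gives $\int u(\tau)^{l_*}\ge cM\ell^{\,l_*-1}$. Since $Y=M\ell^\alpha$ and $l_*-1-\alpha=n+q/d$, we obtain $t\,\ell^{\,n+q/d}\le CM^{q/d}$. Therefore $S^{n+q/d}\ge cM^nt$, which is (c). ∎

## 6. Proof of Theorem 3

Since $n<1+\frac1s+\frac1d$, we can fix an admissible $\beta>n-\frac1d$. Lemma 6 then applies with $\gamma=n$. Put $\nu=1-\vartheta>0$.

**Proposition 10.** *For a ball $B_r(x_0)$ and a compact time interval $I$, let*
$$m=\sup_I\,r^{-d}\!\int_{B_r(x_0)}u,\qquad b=\sup_I\,r^{1+2s}\!\int\frac{u(y)\,dy}{(r+|y-x_0|)^{d+1+2s}} .$$
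*Assume that $|I|\,b^n\le r^q$. Let $\psi$ be smooth and supported in $B_{r/4}(x_0)\times I$, with $|\nabla^i\psi|\le r^{-1-i}$ for $0\le i\le3$. Then*
$$\Big|\int_I\!\int u^nP\cdot\psi\Big|\le Cr^dm\,\big(|I|\,m^nr^{-q}\big)^\nu+Cb^nr^{1-q}\int_I\!\int u|\psi| .$$

*Proof.* By (13) we may take $x_0=0$ and $r=1$. Then (15) gives $\int_ID(z)\le Cm^{1+\alpha}$ for $z=\zeta_0u$. By Hölder's inequality in time,
$$\int_I\mathcal N_n(z)\le C|I|^\nu m^{\vartheta(1+\alpha)+1+n-\vartheta(1+\beta)}=Cm\,(|I|\,m^n)^\nu .$$

On $B_{1/4}$, for $\eta<\frac14$, we have $P_\eta u=P_\eta z+k*(u-z)$ and $|k*(u-z)|\le Cb$. Let $f\in\mathcal F_n$. By Lemma 6 and condition 3 of the definition, used with cutoffs in time,
$$\Big|\int_I\!\int f(u)P\cdot\psi\Big|\le C\int_I\mathcal N_n(z)+Cb\int_I\!\int u^n|\psi| .$$
Using truncated powers and dominated convergence, we may replace $f(u)$ by $u^n$. Finally, $bu^n\le u^{n+1}+b^nu$ and $\int z^{n+1}\le C\mathcal N_n(z)$. ∎

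The first term in this estimate is superlinear in the local mass. The second accounts for the drift caused by distant mass. We absorb it by using shrinking balls.

**Proof of (a).** We show that there is $\varepsilon=\varepsilon(d,s,n)>0$ with the following property:

*If $u_0=0$ on $B_3$ and $M\le\varepsilon$, then $u=0$ on $B_1\times[0,1]$.*

This suffices. Indeed, given $t$, apply (13) with $r^{nd+q}=\varepsilon^{-n}M^nt$ and $a^nr^q=t$. The transformed mass is $\varepsilon$. So $u(t)=0$ on $B_r(x_0)$ whenever $\operatorname{dist}(x_0,\operatorname{supp}u_0)\ge3r$.

Put
$$\delta_j=2^{-j},\qquad V_j(t)=B_{2+\delta_j-t},\qquad\mu_j=\sup_{t\le1}\int_{V_j(t)}u(t).$$
Let $N_0=d+1+\nu(nd+q-1)$ and $N=\max\{d+q,\ N_0/(n\nu)\}$. We prove by induction that $\mu_j\le\varepsilon\delta_j^N$. This implies the property, since $B_1\subset V_j(t)$. The case $j=0$ is clear. Assume the bound for all indices up to $j$.

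Take $\phi(x,t)=\varphi(|x|+t)$, where
$$\varphi(\rho)=1-\chi\big(4(\rho-2)/\delta_j-1\big).$$
Then $\phi=1$ on $V_{j+1}(t)$, $\phi=0$ for $|x|+t\ge2+\frac34\delta_j$, and $\partial_t\phi=-|\nabla\phi|$. For $t\le1$,
$$\int\phi\,u(t)=-\int_0^t\!\!\int u|\nabla\phi|-\int_0^t\!\!\int u^nP\cdot\nabla\phi .\tag{17}$$

Let $r=\delta_j/16$. Split $[0,t]$ into at most $1/r$ intervals $I$ of length at most $r$. Take a smooth lattice partition of unity $\eta_i\ge0$ subordinate to balls $B_{r/4}(x_i)$. At most $Cr^{-d-1}$ pairs $(i,I)$ have $\eta_i\nabla\phi\not\equiv0$ on $I$.

For such a pair and $\tau\in I$, we have $|x_i|+\tau\le2+\frac34\delta_j+\frac54r$. Hence $B_{\delta_l/8}(x_i)\subset V_l(\tau)$ for all $l\le j$. So the quantities of Proposition 10 for $B_r(x_i)$ and $I$ satisfy
$$m\le r^{-d}\mu_j,\qquad b\le Cr^{1+2s}\Big(M+\sum_{l\le j}\mu_l\delta_l^{-d-1-2s}\Big)\le C\varepsilon r^{q-1}.$$
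Because $n\ge1$ and $r\le1$, we get $b^nr^{1-q}\le C\varepsilon^n$. In particular $|I|\,b^n\le r^q$ for small $\varepsilon$.

Apply Proposition 10 to a fixed multiple of $\eta_i\nabla\phi$, and sum over the pairs. The drift terms add up to at most $C\varepsilon^n\iint u|\nabla\phi|$. For small $\varepsilon$, this is absorbed by the first term on the right of (17). What remains is
$$\mu_{j+1}\le C\delta_j^{-N_0}\mu_j^{1+n\nu}\le C\varepsilon^{1+n\nu}\delta_j^N\le\varepsilon\delta_{j+1}^N,$$
provided $\varepsilon$ is small, independently of $j$. ∎

**Proof of (b).** Put $\gamma=q/n$. The assumption on $n$ means that $\gamma<1+2s$. We first show, for any point $x_0$:
$$\sup_{r>0}r^{-d-\gamma}\!\int_{B_r(x_0)}u_0\le A\quad\Longrightarrow\quad\sup_{r>0,\ t\le T}r^{-d-\gamma}\!\int_{B_r(x_0)}u(t)\le CA,\qquad T=c_0A^{-n}.\tag{18}$$

Let $r_j=8^{-j}$ for $j\in\mathbb Z$. Let $m_j$ and $b_j$ be the quantities of Proposition 10 for $B_{r_j}(x_0)$ and $I=[0,T]$. We claim that
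$$m_j\le2\cdot8^{d+\gamma}Ar_j^\gamma\quad\text{for all }j .$$
This holds for all sufficiently negative $j$, because the mass is at most $M$. Suppose it holds for all indices up to $j$. Since $\gamma<1+2s$,
$$b_j\le C\sum_{l\le j}(r_j/r_l)^{1+2s}m_l\le CAr_j^\gamma .$$
Hence $T(b_j^n+m_j^n)r_j^{-q}\le Cc_0$.

Test the equation with a cutoff equal to $1$ on $B_{r_j/8}(x_0)$ and supported in $B_{r_j/4}(x_0)$. For small $c_0$ and $t\le T$, Proposition 10 gives
$$\int_{B_{r_{j+1}}(x_0)}u(t)\le Ar_j^{d+\gamma}+C(c_0^\nu+c_0)\,r_j^dm_j\le2Ar_j^{d+\gamma}.$$
This is the claim for $j+1$, and (18) follows.

Now let $x_0\notin\operatorname{supp}u_0$, and let $x'$ be a nearest point of the support. A ball $B_r(x_0)$ either misses the support or lies in $B_{2r}(x')$. So (18) applies at $x_0$, with $2^{d+\gamma}A$ in place of $A$. For $t\le cA^{-n}$, the averages of $u(t)$ over $B_r(x_0)$ therefore tend to $0$ as $r\to0$. By Lebesgue's differentiation theorem, $u(t)=0$ a.e. outside $\operatorname{supp}u_0$. ∎
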